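# Minimum (Rényi) Entropy Couplings of Arbitrarily Many Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $m$ distributions over $n$ states, the minimum entropy coupling problem asks for a joint distribution with these marginals and the least entropy. The problem is NP-hard. The best polynomial-time guarantee known for general $m$ is an additive error of about $1.22$ bits. An approximation scheme is known only for constant $m$, with running time $n^{O(\mathrm{poly}(1/\varepsilon)\cdot\exp(m))}$. We settle the general case. For every $m$, we deterministically compute a coupling of entropy at most $\mathrm{OPT}+\varepsilon\cdot\min\{1,\mathrm{OPT}\}$ in $2^{\tilde O(1/\varepsilon^2)}\cdot m\cdot(nm)^{1+o(1)}$ time. The error is therefore small both additively and multiplicatively. We obtain the same error guarantee for the Rényi entropy of every fixed order $\alpha>0$, in time $2^{\mathrm{poly}(1/\varepsilon)}$ times a polynomial in the input length. Known reductions rule out such a scheme for order $0$, and a polynomial dependence on $1/\varepsilon$ for the Shannon entropy, unless P = NP.

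## 1 Introduction

The Shannon entropy of a discrete distribution $q$, and its Rényi entropy of order $\alpha\neq1$, are
$$H(q)=\sum_y q(y)\log\frac1{q(y)},\qquad H_\alpha(q)=\frac1{1-\alpha}\log\sum_y q(y)^\alpha .$$
Logarithms have base 2, and we write $H_1=H$. A *coupling* of distributions $p_1,\dots,p_m$ over $[n]$ is a distribution over $[n]^m$ whose $i$-th marginal is $p_i$. A coupling of least entropy is the least random source from which every $p_i$ can be produced by a deterministic map. Such sources are needed in several settings.

**Example 1.1** (Causal inference). Entropic causal inference [KDVH17] looks for a representation $Y=f(X,E)$ in which the noise $E$ is independent of $X$ and has little entropy. The best $E$ is a minimum entropy coupling of the conditional distributions of $Y$. There is one marginal for every value of $X$, so $m$ grows with the input.

**Example 1.2** (Steganography). A perfectly secure encoding couples a ciphertext distribution with a covertext distribution. The most efficient encodings are the couplings of minimum entropy [SSKFS23].

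For a small instance, take $p_1=(0.5,0.5)$, $p_2=(0.6,0.4)$ and $p_3=(0.9,0.1)$. Each can be formed by grouping the masses $0.5,0.4,0.1$. This gives a coupling of entropy about $1.36$, whereas the independent coupling has entropy about $2.44$.

**Definition 1.3** (Minimum entropy coupling problem). Given $p_1,\dots,p_m$ and $\alpha>0$, find a coupling that minimizes $H_\alpha$. The coupling is returned as a list of tuples with their probabilities. We denote the minimum by $\mathrm{OPT}_\alpha$ and write $\mathrm{OPT}=\mathrm{OPT}_1$.

A main open question has been whether this problem is APX-hard or has a polynomial-time approximation scheme. Compton [Com25] gave a scheme for constant $m$. Its running time is doubly exponential in $m$, and to the best of our knowledge the general case has remained open. We give a scheme for all $m$.

**Useful notation.** We assume $n,m\ge2$ and $\varepsilon\le1/2$, and we set $N=nm$. The elements of $[n]$ are called *states*. A *list* $q$ is a finite multiset of numbers in $(0,1]$, called *atoms*. Its *mass* $|q|$ is their sum, and $\delta q$ is the list with every atom multiplied by $\delta$. With $\varphi(t)=t\log(1/t)$, we define
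$$\Phi(q)=\sum_{t\in q}\varphi(t),\qquad \Psi(q)=\sum_{t\in q}t^\alpha .$$
We count arithmetic operations, including logarithms and powers, at unit cost. These two functions serve only to set parameters and compare objective values, so polynomially many bits of precision suffice on rational inputs.

**Summary of Results.** Table 1 compares our results with the previous ones. All our algorithms are deterministic.

| Setting | Error | Time | Reference |
|---|---|---|---|
| Shannon, $m=2$ | $\approx0.53$ | polynomial | [CKQGK23] |
| Shannon, any $m$ | $\approx1.22$ | polynomial | [CKQGK23] |
| Shannon | $\varepsilon$ | $n^{O(\mathrm{poly}(1/\varepsilon)\cdot\exp(m))}$ | [Com25] |
| Shannon, any $m$ | $\varepsilon$ | $2^{O(\varepsilon^{-2}\log^4(1/\varepsilon))}\,mN^{1+o(1)}$ | Theorem 5.2 |
| Shannon, any $m$ | $\varepsilon\min\{1,\mathrm{OPT}\}$ | $2^{O(\varepsilon^{-2}\log^6(1/\varepsilon))}\,mN^{1+o(1)}$ | Theorem 5.4 |
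| Fixed $\alpha>0$, any $m$ | $\varepsilon\min\{1,\mathrm{OPT}_\alpha\}$ | $2^{\mathrm{poly}(1/\varepsilon)}\cdot$ polynomial | Theorem 6.2 |

*Table 1: Previous and new guarantees, in bits above the optimum.*

Our approach resembles the way Esmailpour, Krishnan and Sintos [EKS25] approximate entropy in range queries. They divide the outcomes into disjoint groups, summarize each group by geometrically rounded values, and recombine the groups with the chain rule. For a multiplicative error, they treat a dominant outcome exactly and estimate only the remainder. The chain rule multiplies the error of that estimate by the mass of the remainder, which is at most the entropy.

We use this separation of a dominant outcome for our multiplicative guarantees. Our additive schemes group the outcomes of a distribution that we have to design. The difficulty is that the groups compete for room in $m$ marginals at once. We form the groups by scale and leave gaps between the scales. Earlier groups then affect later ones only through their total mass, a single number that is the same for all marginals.

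- In Section 2 we restate the problem as packing one list into every marginal.
- In Section 3 we record what the known hardness reductions rule out.
- In Section 4 we give the main tool, a dynamic program whose state does not depend on $m$.
- In Section 5 we derive the additive and multiplicative schemes for the Shannon entropy.
- In Section 6 we extend both to every Rényi order $\alpha>0$.

**Related work.** NP-hardness was shown by Vidyasagar [Vid12] and by Kovačević, Stanojević and Šenk [KSS15]. Kocaoglu et al. [KDVH17] proposed a greedy algorithm. Cicalese, Gargano and Vaccaro [CGV19] obtained additive error $\lceil\log m\rceil$. Li [Li21] reduced it to $2$ and also gave constant additive errors for Rényi entropies. Compton [Com22] proved the bound $\log e$ for the greedy algorithm, and Compton et al. [CKQGK23] proved the bounds in Table 1. The closest work is the scheme of Compton [Com25], which also rounds masses and runs a dynamic program over scales. Our running time improves on it even for $m=2$.

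Several of our ingredients are classical. The separation of a dominant outcome used in [EKS25] goes back to Chakrabarti, Cormode and McGregor [CCM07]. We choose the gaps by the shifting technique of Hochbaum and Maass [HM85]. Processing bins by scale, with small items filling leftover room, follows Hochbaum and Shmoys [HS88]. Keeping only rounded partial solutions follows Ibarra and Kim [IK75].

## 2 Preliminaries

**Packings.** A list *packs* into a set of states of $p_i$ if its atoms can be assigned to these states so that each state $x$ receives mass at most $p_i(x)$. A list is a *common packing* if it packs into each of $p_1,\dots,p_m$. The $m$ assignments need not be related. Splitting, shrinking or deleting atoms preserves this property.

The positive probabilities of a coupling form a common packing of mass $1$. Conversely, a common packing of mass $1$ fills every state exactly. If we label each atom with its $m$ states and merge atoms with equal labels, we get a coupling. Merging does not increase $H_\alpha$, so it suffices to find a good common packing of mass $1$.

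**Support of an optimal coupling.** The couplings form a polytope given by nonnegativity and $N$ equations. For $\alpha\le1$ we minimize a concave function over it ($\Phi$ or $\Psi$), and for $\alpha>1$ we maximize the convex function $\Psi$. Hence some vertex is optimal. We fix an optimal vertex and denote its list by $q^*$. It has at most $N$ atoms.

**Updating the entropy.** Both $\Phi$ and $\Psi$ are additive over unions of lists, and
$$\Phi(\delta q)=\delta\,\Phi(q)+|q|\,\varphi(\delta),\qquad \Psi(\delta q)=\delta^\alpha\,\Psi(q).\tag{1}$$
We also use that $\varphi$ is subadditive and that $\varphi'\ge-\log e$ on $(0,1]$. Finally, if $t$ is the largest probability of a distribution, then $H_\alpha\ge\log(1/t)$ for every $\alpha>0$.

**Completing a packing.** We use the greedy rule of [KDVH17]. Part (ii) below follows its analysis in [CKQGK23].

**Lemma 2.1.** *Suppose we are given a common packing of mass $1-\delta$ with its assignments. Let $r_i(x)$ be the unused capacity of state $x$ in $p_i$. In $O(mN\log n)$ time we can add atoms that complete it to a common packing of mass $1$, such that:*

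*(i) the new atoms contribute at most $\delta\log(N/\delta)$ to $\Phi$;*

*(ii) for every $t>0$, the new atoms of size at most $t$ have total mass at most $\max_i\sum_x\min\{r_i(x),t\}$.*

*Proof.* In each marginal, choose a state with the largest unused capacity. Assign to these $m$ states a new atom whose size is the smallest of the $m$ capacities. Repeat until no capacity is left. Each step exhausts a state, so there are at most $N$ new atoms, and (1) gives (i).

For (ii), consider the first step that creates an atom of size at most $t$. At that moment some marginal $i$ has all its unused capacities at most $t$. The mass still to be added is therefore at most $\sum_x\min\{r_i(x),t\}$. ∎

## 3 Lower Bounds

We first recall the limits on any scheme. The reduction is the standard one from partitioning problems (see [KSS15]), and we only make its gap explicit.

An instance of 3-Partition consists of $3k$ integers in $(B/4,B/2)$ with sum $kB$. It asks whether they can be divided into $k$ groups of sum $B$. This is NP-hard even when $B$ is polynomial in $k$ [GJ79]. Let $p_1$ be the integers divided by $kB$, and let $p_2$ be uniform on $k$ states.

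**Lemma 3.1.** *If a division exists, then $\mathrm{OPT}=H(p_1)$. Otherwise, $\mathrm{OPT}\ge H(p_1)+1/(kB)$.*

*Proof.* A coupling $(X,Y)$ has entropy $H(p_1)+H(Y\mid X)$. A division makes $Y$ a function of $X$.

Suppose there is no division, and let $f(x)$ be a most likely value of $Y$ given $X=x$. Since $\log(1/t)\ge1-t$, we have $H(Y\mid X)\ge\Pr[Y\ne f(X)]$. Some group defined by $f$ has sum at least $B+1$, so this probability is at least $1/(kB)$. ∎

Since $\mathrm{OPT}\le\log(3k^2)$ on these instances, we get the next theorem.

**Theorem 3.2.** *There is a constant $c>0$ such that, already for $m=2$, it is NP-hard to approximate $\mathrm{OPT}$ within an additive error $n^{-c}$ or within a factor $1+n^{-c}$.*

**Interpretation.** No scheme runs in time polynomial in $1/\varepsilon$ unless P = NP. A dependence of $2^{(1/\varepsilon)^{o(1)}}$ would give $2^{n^{o(1)}}$-time algorithms for all of NP.

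The restriction to $\alpha>0$ is also necessary. The entropy $H_0$ is the logarithm of the support size. Transportation polytopes with integer margins have integral vertices. Hence minimizing $H_0$ for two marginals contains the minimum common integer partition problem, which is APX-hard [CLLJ08].

## 4 A Dynamic Program for Common Packings

In this section we optimize over common packings, for an arbitrary additive objective. The parameters are:

- a gap ratio $\gamma=2^{-g}\le1/4$;
- a power of two $b\ge2$ and a *shift* $z\in\{0,\dots,b-1\}$;
- an accuracy $\xi\le1/4$ for counts, and a smallest atom size $\rho\le1/4$.

### 4.1 Layers and tables

**Layers.** The *grid* consists of the numbers in $(0,1]$ with at most $1+\log b$ significant binary digits. It is closed under halving and has $b$ numbers in every interval $(s/2,s]$ with $s\le 1$. Rounding $t$ down to the grid loses less than $t/b$.

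For $\ell\ge0$ let $\sigma_\ell=\gamma^{z+(\ell-1)b}$, so that $\sigma_0>1$. The intervals $(\gamma\sigma_\ell,\sigma_\ell]$ are the *gaps*. Every number in $(0,1]$ lies in a gap for exactly one of the $b$ shifts.

Let $S_\ell$ be the set of grid numbers in $(\sigma_{\ell+1},\gamma\sigma_\ell]$ that are at least $\rho$. An atom is *legal* if its size belongs to some $S_\ell$, and it then belongs to *layer* $\ell$. We have $|S_\ell|\le gb^2$, and only the first $O(\log(1/\rho))$ layers can contain legal atoms. We identify a list of atoms of layer $\ell$ with its vector of counts $c\in\mathbb N^{S_\ell}$.

A state $x$ of $p_i$ belongs to layer $\ell$ if $p_i(x)\in(\sigma_{\ell+1},\sigma_\ell]$. It is *above* layer $\ell$ if $p_i(x)>\sigma_\ell$. Let $P_{i,\ell}$ be the total probability of the states of $p_i$ above layer $\ell$.

An atom of layer $\ell$ fits only into states of layer $\ell$ or above. Because of the gaps, it takes less than a $\gamma$ fraction of any state above.

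**Rounded counts.** Let $a$ be the smallest integer with $2^{1-a}(\lceil\log n\rceil+1)\le\xi$. We *round* a nonnegative integer by keeping its $a$ leading binary digits and zeroing the rest. This loses at most a $2^{1-a}$ fraction. Vectors are rounded and compared coordinatewise.

Let $\mathcal C_\ell$ be the set of rounded count vectors of layer $\ell$ with mass at most $1$. Each count is at most $1/\rho$, so
$$|\mathcal C_\ell|\le\Gamma:=\left(\frac{32\,\log n\,\log(1/\rho)}{\xi}\right)^{gb^2}.$$

**Lemma 4.1.** *For every $i$ and $\ell$ we can compute, in $n\,\Gamma^{O(1)}$ time, a set $\mathcal V_{i,\ell}\subseteq\mathcal C_\ell$ such that:*

*(i) every vector of $\mathcal V_{i,\ell}$ packs into the states of layer $\ell$ of $p_i$, with a recorded assignment;*

*(ii) for every count vector $v$ that packs into these states, some $v'\in\mathcal V_{i,\ell}$ satisfies $v'\ge(1-\xi)v$.*

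*Proof.* If there is no such state, take $\{0\}$. Otherwise, build a balanced binary tree over these states. The leaf of state $x$ stores all $c\in\mathcal C_\ell$ with $|c|\le p_i(x)$. An inner node stores the rounding of $v_1+v_2$ for every pair of vectors stored at its two children, with pointers to one such pair. Let $\mathcal V_{i,\ell}$ be the set at the root.

Every stored vector packs into the states below its node, which proves (i). By induction, if $v$ packs into the states below a node of height $j$, then the node stores some $v'\ge(1-2^{1-a})^{j+1}v$. The root has height at most $\lceil\log n\rceil$, which proves (ii). ∎

### 4.2 Admissible lists

The *overflow* of $c\in\mathcal C_\ell$ in $p_i$ is the mass that the table cannot place in the states of layer $\ell$:
$$o_{i,\ell}(c)=\min_{v\in\mathcal V_{i,\ell}}\ \sum_{s\in S_\ell}s\cdot\max\{0,c_s-v_s\}.$$
A list of legal atoms with count vectors $c^\ell\in\mathcal C_\ell$ is *admissible* if
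$$\sum_{j<\ell}|c^j|+o_{i,\ell}(c^\ell)\le P_{i,\ell}\qquad\text{for all } i \text{ and }\ell.\tag{2}$$
The earlier layers appear in (2) only through their total mass. The next two lemmas show that, nevertheless, admissible lists and common packings of legal atoms are nearly the same thing.

**Lemma 4.2.** *Let $q$ be a common packing of legal atoms. Let $u$ be its count vector in layer $\ell$, and let $M$ be its mass in the earlier layers. There is $c\in\mathcal C_\ell$ with $(1-2\xi)u\le c\le u$ and $M+o_{i,\ell}(c)\le P_{i,\ell}$ for every $i$.*

*Proof.* Let $c_s$ be the rounding of $u_s-\lfloor\xi u_s\rfloor$. Then $(1-\xi)^2u\le c\le u$, and $c$ does not depend on $i$.

Fix $i$ and a packing of $q$ into $p_i$. Let $v\le u$ count the atoms of layer $\ell$ that lie in states of layer $\ell$. The other atoms of layer $\ell$, and all atoms of earlier layers, lie in states above layer $\ell$. Hence
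$$M+|u|-|v|\le P_{i,\ell}.$$
Take $v'\ge(1-\xi)v$ from Lemma 4.1. The integer $v_s-v'_s$ is at most $\xi u_s$, so it is at most $\lfloor\xi u_s\rfloor$. Thus $c_s-v'_s\le u_s-v_s$ for every $s$, and $o_{i,\ell}(c)\le|u|-|v|$. ∎

**Trimming.** We use Lemma 4.2 as follows. For $\ell=0,1,\dots$ we apply it to the current list and keep $c$ in layer $\ell$. Each of the *surplus* atoms $u-c$ is either deleted or split into legal atoms of later layers. The list remains a common packing, and later steps do not change the layers up to $\ell$. The final list is therefore admissible.

**Lemma 4.3.** *If $q$ is admissible, then $(1-2\gamma)q$ is a common packing. It has assignments whose unused capacities satisfy $r_i(x)\le5\gamma p_i(x)+d_i(x)$, where $d_i(x)\ge0$ and $\sum_xd_i(x)=1-|q|$.*

*Proof.* Fix $i$. We process the layers in order. For each state $x$ we maintain a *planned load* $p'(x)\le p_i(x)$, initially zero, together with an actual assignment of the atoms of $q$.

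When we reach layer $\ell$, the states of this layer are empty. The states above it have total planned load $M=\sum_{j<\ell}|c^j|$. Let $v\in\mathcal V_{i,\ell}$ attain the overflow of $c^\ell$. We place the atoms counted by $\min\{c^\ell,v\}$ in the states of layer $\ell$, following the recorded assignment, and add their sizes to the planned loads.

The remaining atoms have mass $o=o_{i,\ell}(c^\ell)$, and $o\le P_{i,\ell}-M$ by (2). So we can increase the planned loads of the states above layer $\ell$ by a total of $o$ without exceeding any capacity.

Lay the remaining atoms end to end on $[0,o)$. Cut $[0,o)$ into consecutive half-open intervals, one per state, whose lengths are the planned increases. Assign each atom to the state whose interval contains its left endpoint. The mass that a state receives differs from its planned increase by at most the size of one atom, which is at most $\gamma\sigma_\ell$.

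A state $x$ incurs this deviation only for layers with $\sigma_\ell<p_i(x)$. These values of $\sigma_\ell$ decrease geometrically and sum to at most $2p_i(x)$. Hence the final actual load $w(x)$ satisfies
$$|w(x)-p'(x)|\le2\gamma p_i(x).$$
In particular, $(1-2\gamma)w(x)\le(1-2\gamma)(1+2\gamma)p_i(x)\le p_i(x)$, so the shrunk list packs. Put $d_i(x)=p_i(x)-p'(x)$. The planned loads sum to $|q|$, and
$$r_i(x)=p_i(x)-w(x)+2\gamma w(x)\le d_i(x)+2\gamma p_i(x)+2\gamma(1+2\gamma)p_i(x)\le d_i(x)+5\gamma p_i(x).\qquad∎$$

**Procedure.** Let $\psi$ be any cost function on atom sizes. We first compute the tables of Lemma 4.1 and the numbers
$$B_\ell(c)=\min_i\big(P_{i,\ell}-o_{i,\ell}(c)\big),\qquad c\in\mathcal C_\ell .$$
All legal sizes are integer multiples of $2^{\lfloor\log\rho\rfloor}/b$, so a list of legal atoms has $O(b/\rho)$ possible masses in $[0,1]$.

For each $\ell$ and each such mass $M$, we store a cheapest choice of $c^0,\dots,c^{\ell-1}$ that has mass $M$ and satisfies (2) in these layers. It can be extended by $c\in\mathcal C_\ell$ exactly when $M\le B_\ell(c)$. Neither this test nor the cost of $c$ depends on anything else about the earlier layers, so the dynamic program is exact.

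**Analysis.** The number of layers and the quantity $gb^2$ are both at most $\Gamma^{O(1)}$. The tables and the numbers $B_\ell(c)$ take $N\Gamma^{O(1)}$ time. The dynamic program takes $\Gamma^{O(1)}/\rho$ time. An admissible list has at most $1/\rho$ atoms, so the proof of Lemma 4.3 takes $(n+1/\rho)\Gamma^{O(1)}$ time per marginal.

**Theorem 4.4.** *In $\Gamma^{O(1)}(N+m/\rho)$ time we can find, for every attainable mass, an admissible list $q$ of that mass that minimizes $\sum_{t\in q}\psi(t)$. In the same time we can compute the assignments of Lemma 4.3 for any one of these lists.*

## 5 Approximation Schemes for the Shannon Entropy

### 5.1 Additive Approximation

By (1), a remainder of mass well below $\varepsilon/\log N$ can be coupled crudely. Making room for it in the gaps costs only about $\log\log N$ bits per unit of displaced mass, and we can afford this.

**Procedure.** Set
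$$g=\left\lceil2\log\frac{16\log N}{\varepsilon}\right\rceil,\qquad \xi=\gamma=2^{-g},\qquad \rho=\frac{\gamma^2}{2N}.$$
Let $b$ be the power of two in $[4g/\varepsilon,\,8g/\varepsilon)$. For every shift, we apply Theorem 4.4 with $\psi=\varphi$. Among all resulting lists of mass at least $1-3\gamma$, we choose a list $q$ with the smallest $\Phi$. We pack $(1-2\gamma)q$ by Lemma 4.3 and complete it by Lemma 2.1.

**Correctness.**

**Lemma 5.1.** *For some shift there is an admissible list $q$ with $|q|\ge1-3\gamma$ and $\Phi(q)\le\mathrm{OPT}+3\varepsilon/4$.*

*Proof.* We modify $q^*$ in three steps. Deleting atoms never increases $\Phi$.

*Step 1: moving to the grid.* Split an atom $t$ into its grid rounding and a remainder. Repeat on the remainder until it is smaller than $\gamma/N$, and then delete it. Since $q^*$ has at most $N$ atoms, we delete mass at most $\gamma$. Every remaining atom is at least $\gamma/(2N)$.

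Let $h$ be the binary entropy function. Splitting a number $r$ leaves a remainder below $r/b$, so it increases $\Phi$ by at most $r\cdot h(1/b)$. The numbers split for the atom $t$ sum to at most $2t$. The total increase is therefore at most $2h(1/b)$.

We have $g\ge10+2\log(1/\varepsilon)$, so $\log b+2\le5+\log(1/\varepsilon)+\log g\le g$. Hence $h(1/b)\le(\log b+2)/b\le g/b$.

*Step 2: clearing the gaps.* Choose a shift for which the atoms in gaps have mass at most $1/b$. Split each of them into $2^g$ equal parts. The parts are grid numbers, lie outside the gaps, and are at least $\rho$. All atoms are now legal, and $\Phi$ has increased by at most $g/b$.

*Step 3: trimming.* Trim the list and delete the surplus. This loses mass at most $2\xi=2\gamma$.

The result is admissible and has mass at least $1-3\gamma$. In total, $\Phi$ has increased by at most $3g/b\le3\varepsilon/4$. ∎

The chosen list $q$ thus satisfies the bounds of Lemma 5.1. The list $(1-2\gamma)q$ leaves mass at most $5\gamma$ to be completed. By (1) and Lemma 2.1(i), the returned coupling has entropy at most
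$$\Phi(q)+\varphi(1-2\gamma)+5\gamma\log\frac N{5\gamma}\ \le\ \Phi(q)+7\gamma\log N+3\sqrt\gamma .$$
Here we used $\varphi(1-2\gamma)\le3\gamma$, $\log N\ge2$ and $\varphi(t)\le1.1\sqrt t$. Since $\sqrt\gamma\le\varepsilon/(16\log N)$, the last two terms sum to at most $\varepsilon/4$. The entropy is at most $\mathrm{OPT}+\varepsilon$.

**Analysis.** The base of the power defining $\Gamma$ is $2^{O(g)}$, so $\log\Gamma=O(g^2b^2)=O(g^4/\varepsilon^2)$. The total time is $\Gamma^{O(1)}mN$. There are two cases.

- If $\log N\le\varepsilon^{-3}$, then $g=O(\log(1/\varepsilon))$ and $\log\Gamma=O(\varepsilon^{-2}\log^4(1/\varepsilon))$.
- Otherwise, $g=O(\log\log N)$ and $\log\Gamma=O\big((\log N)^{2/3}(\log\log N)^4\big)=o(\log N)$.

**Theorem 5.2.** *Given $m$ distributions over $n$ states and $\varepsilon\in(0,1/2]$, a coupling of entropy at most $\mathrm{OPT}+\varepsilon$ can be computed in $2^{O(\varepsilon^{-2}\log^4(1/\varepsilon))}\cdot m\cdot(nm)^{1+o(1)}$ time.*

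### 5.2 Multiplicative Approximation

Theorem 5.2 gives no useful ratio when $\mathrm{OPT}$ is tiny. As in [EKS25], we separate a dominant outcome and run the additive algorithm on the remainder. In our setting the mass of that outcome is itself unknown, so we guess the mass of the remainder to a small relative error.

**Procedure.** Choose $\eta=\Theta(\varepsilon/\log(1/\varepsilon))$ with $5\eta+\varphi(\eta)\le\varepsilon$. The first candidate is the coupling of Theorem 5.2 with error $\eta$.

There are further candidates if every $p_i$ has a state $x_i$ with $p_i(x_i)>2/3$. Let $\delta_0=\max_i(1-p_i(x_i))$. If $\delta_0=0$, we return the unique coupling. Otherwise, we try every
$$\delta=\delta_0(1+\eta)^j,\quad j=0,1,\dots,\qquad\text{with }\ \delta\le\min\{1/2,\ 9\delta_0\log N\}.$$
For each such $\delta$, we put an atom of mass $1-\delta$ on $(x_1,\dots,x_m)$. Let $p_i'$ be what remains of $p_i$, divided by $\delta$. We compute a coupling $q'$ of $p_1',\dots,p_m'$ with additive error $\eta$. The candidate consists of the large atom and $\delta q'$. We return the best candidate.

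**Correctness.**

**Lemma 5.3.** *Some candidate has entropy at most $\mathrm{OPT}+\varepsilon\min\{1,\mathrm{OPT}\}$.*

*Proof.* Let $1-\delta^*$ be the largest atom of $q^*$. If $\delta^*\ge1/3$, then $\mathrm{OPT}\ge\log(3/2)>1/2$ and the first candidate suffices.

Assume $\delta^*<1/3$. The largest atom then lies on $(x_1,\dots,x_m)$, and $\delta^*\ge\delta_0$. We may assume $\delta_0>0$. By subadditivity,
$$\delta^*\le\varphi(\delta^*)\le\min\{1,\mathrm{OPT}\}.\tag{3}$$

We first check that the guesses reach $\delta^*$. Completing the single atom $1-\delta_0$ shows that $\mathrm{OPT}\le2\delta_0+\delta_0\log(N/\delta_0)$. Put $K=\delta^*/\delta_0$. By (3),
$$K\log(1/\delta^*)\le2+\log N+\log K+\log(1/\delta^*).$$
As $\log(1/\delta^*)>1$, this gives $K\le3+\log N+\log K$, and hence $K\le6\log N$. So some guess $\delta$ satisfies $0\le\theta\le\eta\delta^*$, where $\theta=\delta-\delta^*$.

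Split the largest atom of $q^*$ into $1-\delta$ and $\theta$. This increases $\Phi$ by at most $\varphi(\theta)+2\theta$. The atoms other than $1-\delta$, divided by $\delta$, form a common packing of mass $1$ for $p_1',\dots,p_m'$. The entropy of $q'$ exceeds that of this packing by at most $\eta$. By (1), this error is multiplied by $\delta$ in the candidate.

Since $\varphi(\theta)\le\varphi(\eta\delta^*)=\eta\varphi(\delta^*)+\delta^*\varphi(\eta)$, the candidate exceeds $\mathrm{OPT}$ by at most
$$\varphi(\theta)+2\theta+\eta\delta\le\big(5\eta+\varphi(\eta)\big)\varphi(\delta^*)\le\varepsilon\min\{1,\mathrm{OPT}\}.\qquad∎$$

**Analysis.** We call the algorithm of Theorem 5.2 with error $\eta$ a total of $O(\eta^{-1}\log\log N)$ times.

**Theorem 5.4.** *Given $m$ distributions over $n$ states and $\varepsilon\in(0,1/2]$, a coupling of entropy at most $\mathrm{OPT}+\varepsilon\min\{1,\mathrm{OPT}\}$ can be computed in $2^{O(\varepsilon^{-2}\log^6(1/\varepsilon))}\cdot m\cdot(nm)^{1+o(1)}$ time.*

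## 6 Approximation Schemes for the Rényi Entropy

Fix $\alpha>0$ with $\alpha\ne1$. In this section, hidden constants and the degrees of polynomials may depend on $\alpha$, and we assume that $\varepsilon$ is small enough in terms of $\alpha$. Let $\Psi^*=\Psi(q^*)$.

### 6.1 Additive Approximation

An additive error $O(\varepsilon)$ in $H_\alpha$ corresponds to a factor $1\pm O(\varepsilon)$ in $\Psi$. It suffices to achieve this and then rescale $\varepsilon$.

**Orders above one.** Here we maximize $\Psi$. We use the parameters of Section 5.1 and apply Theorem 4.4 with $\psi(t)=-t^\alpha$. We choose the best list over all masses and shifts, pack it by Lemma 4.3, and complete it.

Since $q^*$ has at most $N$ atoms, $\Psi^*\ge N^{1-\alpha}$. Deleting the atoms of $q^*$ below $\gamma/N$ therefore loses at most $N(\gamma/N)^\alpha\le\gamma\Psi^*$. We then apply three operations:

- Rounding the other atoms down to the grid keeps a fraction $(1-1/b)^\alpha$ of $\Psi$.
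- Deleting the atoms in gaps keeps a fraction $1-1/b$, for a suitable shift.
- Trimming, with the surplus deleted, keeps a fraction $1-2\gamma$.

The result is admissible, so the chosen list is at least as good. Lemma 4.3 multiplies its value by $(1-2\gamma)^\alpha$, and completion only increases $\Psi$. We obtain $\Psi\ge(1-O(\varepsilon))\Psi^*$ within the time bound of Theorem 5.2.

**Orders below one.** Here we minimize $\Psi$, and $1\le\Psi^*\le N$. Tiny atoms are now expensive, so we can delete almost no mass.

Let $\gamma$ be the largest power of $1/2$ with $(5\gamma)^\alpha\le\alpha\varepsilon$. Let $b$ be the smallest power of two that is at least $1/(\gamma\varepsilon)$. Define $\xi$, $\lambda$ and $\rho$ by
$$\xi=\frac{\varepsilon\gamma^b}{2},\qquad \lambda=\Big(\frac{\alpha\varepsilon}n\Big)^{1/\alpha},\qquad (2\rho)^{1-\alpha}=\frac\lambda{2N}.$$
We apply Theorem 4.4 with $\psi(t)=t^\alpha$ for every shift. We choose the best list of mass at least $1-\lambda$, pack it by Lemma 4.3, and complete it.

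**Lemma 6.1.** *For $0<\alpha<1$, the returned coupling satisfies $\Psi\le(1+O(\varepsilon))\Psi^*$.*

*Proof.* We first turn $q^*$ into an admissible list. Atoms that become too small are set aside, but for now we keep counting them in $\Psi$.

*Step 1.* Split each atom into grid numbers as in Lemma 5.1. Stop when the remainder is below $2\rho$, and set it aside. Counting from $j=0$, the $j$-th part of an atom $t$ is at most $tb^{-j}$. Since $b^{-\alpha}\le\varepsilon$, the value of $\Psi$ grows by a factor of at most $1/(1-\varepsilon)$.

*Step 2.* Choose a shift for which the gaps hold at most a $1/b$ fraction of $\Psi$. Split each atom in a gap into $1/\gamma$ equal parts, and set aside parts below $\rho$. The value of $\Psi$ grows by a factor of at most $1+1/(\gamma b)\le1+\varepsilon$.

*Step 3.* Trim the list, splitting each surplus atom into $\gamma^{-b}$ equal parts. These parts are legal atoms of the next layer, unless they are below $\rho$ and are set aside. Let $A_\ell$ be the value of $\Psi$ on layer $\ell$ when that layer is trimmed. The parts created there contribute at most $2\xi\gamma^{-b}A_\ell=\varepsilon A_\ell$.

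If $A$ is the total value before this step, then $\sum_\ell A_\ell\le A+\varepsilon\sum_\ell A_\ell$. The total after this step is at most $A+\varepsilon\sum_\ell A_\ell\le A/(1-\varepsilon)$.

After the three steps, the total value is at most $(1+\varepsilon)(1-\varepsilon)^{-2}\Psi^*\le2N$. Every atom set aside is smaller than $2\rho$, so these atoms have mass at most $(2\rho)^{1-\alpha}\cdot2N=\lambda$. The other atoms form an admissible list of mass at least $1-\lambda$. The chosen list therefore has $\Psi\le(1+O(\varepsilon))\Psi^*$, and shrinking it only decreases $\Psi$.

It remains to bound the completion. Let $F(t)$ be the mass of the new atoms of size at most $t$. Every $p_i(x)$ is a sum of atoms of $q^*$, and $u\mapsto\min\{u,t\}$ is subadditive. Lemmas 2.1(ii) and 4.3 thus give
$$F(t)\le\sum_{s\in q^*}\min\{5\gamma s,\,t\}+n\min\{\lambda/n,\,t\}.$$
The new atoms contribute $(1-\alpha)\int_0^\infty F(t)\,t^{\alpha-2}\,dt$ to $\Psi$. For every $u>0$,
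$$(1-\alpha)\int_0^\infty\min\{u,t\}\,t^{\alpha-2}\,dt=\frac{u^\alpha}{\alpha}.$$
Their contribution is therefore at most $(5\gamma)^\alpha\Psi^*/\alpha+n^{1-\alpha}\lambda^\alpha/\alpha\le2\varepsilon\Psi^*$. ∎

**Analysis.** For $\alpha<1$, the number $1/\rho$ is polynomial in $N/\varepsilon$, while $gb^2$ and $\log(1/\xi)$ are polynomial in $1/\varepsilon$. Hence
$$\log\Gamma\le\mathrm{poly}(1/\varepsilon)\cdot\log\log N\le\mathrm{poly}(1/\varepsilon)+(\log\log N)^2 .$$
For every fixed order, we thus obtain additive error $\varepsilon$ in $2^{\mathrm{poly}(1/\varepsilon)}N^{O(1)}$ time.

### 6.2 Multiplicative Approximation

**Procedure.** We repeat the procedure of Section 5.2, using the additive algorithm for $H_\alpha$ with an error $\eta$ fixed below. We now try all guesses $\delta\le1/2$. There are $O(\eta^{-1}\log(1/\delta_0))$ of them, which is polynomial in $1/\eta$ and the input length.

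**Correctness.** Define $\delta^*$ as in Lemma 5.3. If $\delta^*\ge1/3$, then $\mathrm{OPT}_\alpha>1/2$ and the first candidate suffices. Otherwise, take the guess with $0\le\theta=\delta-\delta^*\le\eta\delta^*$. Write $\Psi^*=(1-\delta^*)^\alpha+R$, where $R$ is the contribution of the other atoms of $q^*$. As before, these atoms and $\theta$, divided by $\delta$, form a feasible solution of the residual instance.

*Orders above one.* We have $R\le\delta^*$. By (1), the candidate satisfies
$$\Psi\ge(1-\delta)^\alpha+2^{-(\alpha-1)\eta}R\ge\Psi^*-2\alpha\eta\delta^* .$$
Since $\Psi^*\ge(2/3)^\alpha$, the error in $H_\alpha$ is $O(\eta\delta^*)$. Moreover, $\mathrm{OPT}_\alpha\ge\log\frac1{1-\delta^*}\ge\delta^*$. The error is thus $O(\eta)\min\{1,\mathrm{OPT}_\alpha\}$.

*Orders below one.* We have $R\ge(\delta^*)^\alpha$, so $\theta^\alpha\le\eta^\alpha R$. The candidate satisfies
$$\Psi\le(1-\delta)^\alpha+2^{(1-\alpha)\eta}(R+\theta^\alpha)\le\Psi^*+3\eta^\alpha R .$$
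Also $\Psi^*-1\ge R-\delta^*\ge(1-3^{\alpha-1})R$. It follows that
$$\frac{\Psi}{\Psi^*}\le1+O(\eta^\alpha)\,\frac{\Psi^*-1}{\Psi^*}\le1+O(\eta^\alpha)\min\{1,\ln\Psi^*\}.$$
The error in $H_\alpha$ is thus $O(\eta^\alpha)\min\{1,\mathrm{OPT}_\alpha\}$.

We take $\eta$ to be a small constant multiple of $\varepsilon^{\max\{1,1/\alpha\}}$. Together with Theorem 5.4, this proves the next theorem.

**Theorem 6.2.** *Fix any $\alpha>0$. Given $m$ rational distributions over $n$ states and $\varepsilon\in(0,1/2]$, a coupling with $H_\alpha\le\mathrm{OPT}_\alpha+\varepsilon\min\{1,\mathrm{OPT}_\alpha\}$ can be computed in time $2^{\mathrm{poly}(1/\varepsilon)}$ times a polynomial in the input length.*

## 7 Conclusion

Minimum entropy coupling has an efficient approximation scheme for any number of marginals, with an error that is small both additively and multiplicatively. Assuming P ≠ NP, a fixed Rényi order $\alpha\ge0$ admits an additive scheme exactly when $\alpha>0$.

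Three questions remain. i) Can the exponent $\tilde O(1/\varepsilon^2)$ for the Shannon entropy be reduced to $\tilde O(1/\varepsilon)$? ii) For $\alpha<1$, can the degree of the polynomial in the input length be made independent of $\alpha$? iii) Our schemes do not control the support size beyond a polynomial bound. Can the entropy and the support size be approximated simultaneously, the latter within a small constant factor?
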